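\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal L}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2.}}

\begin{document}
\title{\textbf{Boundary profiles for semilinear nonlocal elliptic equations\\ with arbitrary nonlinearities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the boundary behaviour of bounded nonnegative solutions of $\A u=f(u)$ in a bounded $C^{1,1}$ domain. The operator $\A$ has order $2s$, and its Green function vanishes like $\delta^\gamma$, where $\delta$ is the distance to the boundary. For every nondecreasing $f\ge0$ we prove that $u\asymp U$, where $U$ is defined by
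\[
U^{2s/\gamma}=\delta^{2s}\Big(1+\int_U^1 f(t)\,t^{2s/\gamma-2}\,dt\Big).
\]
This extends the Global Harnack Principle of Bonforte, Figalli and V\'azquez, which requires $f$ to be concave and comparable to a power.

A counterexample shows that monotonicity cannot be dropped for general operators. For the spectral fractional Laplacian it can: the same formula holds for every continuous $f\ge0$.

For that operator and nondecreasing $f$ we also find the exact asymptotics whenever $u$ is not comparable to $\delta$. They do not depend on the solution, the domain or the dimension, and they are explicit for regularly varying $f$.
\end{abstract}

\section{Introduction}

This paper is about the rate at which nonnegative solutions of
\begin{equation}\label{eq}
\A u=f(u)\qquad\text{in }\Omega
\end{equation}
vanish on $\partial\Omega$. Here $\Omega\subset\mathbb R^N$, $N\ge2$, is a bounded $C^{1,1}$ domain, and $\A$ is a local or nonlocal linear operator with homogeneous Dirichlet conditions. It is described by its order $2s$ and by a boundary exponent $\gamma$.

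Bonforte, Figalli and V\'azquez \cite[Theorem 6.4]{BFV} considered concave increasing nonlinearities with $f(t)\asymp t^p$ near zero, $0<p<1$. Under the Green function bound (K4) below, they proved the Global Harnack Principle
\begin{equation}\label{old}
u\asymp\delta^{\gamma\wedge\frac{2s}{1-p}}\quad\text{if }\tfrac{2s}{1-p}\ne\gamma,
\qquad
u\asymp\delta^\gamma\big(1+|\log\delta|^{\frac1{1-p}}\big)\quad\text{if }\tfrac{2s}{1-p}=\gamma .
\end{equation}
Their proof improves an exponent by iteration, and so it is tied to powers. We show that the cases in \eqref{old} are instances of one formula, which needs neither concavity nor power-like behaviour. We then decide whether monotonicity is needed. Finally, for the spectral fractional Laplacian, we replace $\asymp$ by a limit.

The closest earlier results are the following. Sharp bounds for the linear problem with data $\delta^\beta$ are in \cite{AGV}; see also \cite{CSt} for the spectral case. Two-sided bounds for power nonlinearities with weights are proved in \cite{AMZ}, and Verbitsky \cite{V} obtained them for arbitrary measure coefficients and quasi-metrically modifiable kernels. Grigor'yan and Verbitsky \cite{GV} allow general monotone nonlinearities, with one-sided bounds. The parabolic theory of \cite{BF} covers nonlinearities trapped between two powers. We know of no earlier matching bounds for general $f$ when $\gamma\ge2s$, and of no exact asymptotics for \eqref{eq} in that range. For the spectral operator this is the range $s\le1/2$, which is described in \cite{BBGT} as only partially understood.

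\smallskip
\noindent\textit{Notation.} We put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. The relation $a\asymp b$ means that $a/b$ lies between two positive constants. In a limit, $a\sim b$ means $a/b\to1$, and $a\preceq b$ means $\limsup a/b\le1$. We denote by $\M$ the set of bounded nondecreasing functions $h:(0,\infty)\to[0,\infty)$, and by $\|h\|$ the supremum of $h$.

\section{Basic assumptions and notation}

We fix $r_0\in(0,1)$ such that $\Omega$ has interior and exterior tangent balls of radius $4r_0$ at every boundary point.

\smallskip
\noindent$\bullet$ \textbf{Assumptions on the operator.} We keep the labels of \cite{BFV}. There, $\A$ is (A1) $m$-accretive on $L^1(\Omega)$ and (A2) sub-Markovian, and it has an inverse $\G[\psi](x)=\int_\Omega\G(x,y)\psi(y)\,dy$. For $s,\gamma\in(0,1]$ put
\[
\mathcal G(x,y)=\frac1{|x-y|^{N-2s}}\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^\gamma\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^\gamma .
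\]
The kernel is assumed to satisfy
\begin{equation}\tag{K2}
c_0\,\delta(x)^\gamma\delta(y)^\gamma\le\G(x,y)\le c_1\,\mathcal G(x,y),
\end{equation}
or the stronger condition
\begin{equation}\tag{K4}
\G(x,y)\asymp\mathcal G(x,y).
\end{equation}
For general operators we use only these bounds. We do not use (A1), (A2) or the symmetry of $\G$.

\smallskip
\noindent$\bullet$ \textbf{Solutions.} Let $f:[0,\infty)\to[0,\infty)$ be Borel and locally bounded. A \emph{solution} is a bounded function $u\ge0$, not zero a.e., such that $u=\G[f(u)]$. These are the nontrivial bounded weak dual solutions of \cite{BFV}. For the nonlinearities of that paper boundedness is no restriction, by \cite[Theorem 6.3]{BFV}. After changes on null sets, the kernel bounds and the identity $u=\G[f(u)]$ hold everywhere.

\smallskip
\noindent$\bullet$ \textbf{The profile.} Set $\theta=2s/\gamma$ and, for $0<t\le1$,
\begin{equation}\label{profile}
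A(t)=1+\int_t^1f(z)\,z^{\theta-2}\,dz,\qquad \Psi(t)=t\,A(t)^{-1/\theta}.
\end{equation}
Then $\Psi$ is an increasing, locally bi-Lipschitz bijection of $(0,1]$. The \emph{profile} of $f$ is $U=\Psi^{-1}$, extended by $1$ on $[1,\infty)$. Since $U(\rho)/\rho=A(U(\rho))^{1/\theta}$ on $(0,1]$, the quotient $U(\rho)/\rho$ is nonincreasing, that is,
\begin{equation}\label{doubling}
U(\Lambda\rho)\le\Lambda U(\rho)\qquad\text{for }\Lambda\ge1,\ \rho>0.
\end{equation}
If $\sup u=M$, then $u/M$ is a solution for $f_M(t)=f(Mt)/M$. The function $\Psi$ associated with $f_M$ is comparable to $\Psi(Mt)$ for small $t$, so by \eqref{doubling} the profiles of $f_M$ and $f$ are comparable. Two-sided bounds can therefore be stated for $\sup u=1$.

\subsection{Main examples}
The Laplacian ($N\ge3$) and the restricted (RFL) and censored (CFL) fractional Laplacians satisfy (K4) with $\gamma<2s$; see \cite{BFV} for these and other examples. The spectral fractional Laplacian (SFL) is the power $s\in(0,1)$ of the Dirichlet Laplacian. If $P_\tau$ is the Dirichlet heat semigroup of $\Omega$, its inverse is
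\begin{equation}\label{subord}
\G=\int_0^\infty P_\tau\,e_0(\tau)\,d\tau,\qquad e_0(\tau)=\tau^{s-1}/\Gamma(s).
\end{equation}
It satisfies (K4) with $\gamma=1$, see \cite{SV}. Thus $\gamma\ge2s$ exactly when $s\le1/2$.

\section{Outline of the paper and main results}

\noindent(i) \textit{The linear equation.} Section \ref{sec.lin} estimates $\G[h(\delta)]$ for $h\in\M$, and compares the SFL with operators on a half-line.

\smallskip
\noindent(ii) \textit{Monotone nonlinearities.} Under (K4), and for every nondecreasing $f$, all solutions satisfy $u\asymp U(\delta^\gamma)$ (Theorem \ref{thm.mono}).

\smallskip
\noindent(iii) \textit{Arbitrary nonlinearities.} For the SFL the same estimate holds for every continuous $f\ge0$ (Theorem \ref{thm.any}). In the class (A1), (A2), (K4) this is false (Theorem \ref{thm.counter}).

\smallskip
\noindent(iv) \textit{Exact asymptotics.} For the SFL and nondecreasing $f$, either $u\asymp\delta$, or $u\sim V(\delta)$ for a function $V$ that depends only on $s$ and $f$ (Theorem \ref{thm.exact}). We do not know whether this last statement extends to non-monotone $f$.

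\smallskip
\noindent\textbf{Method and generality.} Without concavity, constants cannot be absorbed by multiplying the solution. We absorb them by dilating the distance variable, which multiplies $f$ by a power of the dilation factor. This leads to a Volterra comparison of Bihari type \cite{Bi} in (ii), and to a variant of the sliding method \cite{BN} in (iv). In (iii) we reduce to a half-line by the classical monotone iteration with a shifted resolvent. We then prove inequalities in which $f$ enters only through its primitive. They are in the spirit of the Hamiltonian and Pohozaev identities of \cite{CS,RS}, but are derived directly from the Green function.

\section{The linear problem. Potential and boundary estimates}\label{sec.lin}

For $0<r\le1$ put
\[
\T h(r)=r^\gamma\int_r^1t^{2s-\gamma-1}h(t)\,dt .
\]

\begin{lem}[Green function estimates I]\label{lem.green}
Assume (K2), and let $h\in\M$ and $0<r\le1$.
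\begin{itemize}
\item[(i)] If $\delta(x)\le r$, then $\G[h(\delta)](x)\le C\big(\|h\|r^\gamma+\T h(r)\big)$.
\item[(ii)] If (K4) holds and $\delta(x)\ge r$, then $\T h(r)\le C\big(\|h\|\delta(x)^\gamma+\G[h(\delta)](x)\big)$.
\item[(iii)] If $0\le\psi\le L$ and $\sup\G[\psi]=1$, then $\G[\psi]\ge c_*\delta^\gamma$, where $c_*>0$ depends on $\psi$ only through $L$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\delta(y)\le r+|x-y|$, polar coordinates give
\[
\G[h(\delta)](x)\le Cr^{2s}h(2r)+Cr^\gamma\int_r^{2+\operatorname{diam}\Omega}t^{2s-\gamma-1}h(2t)\,dt .
\]
By monotonicity, the first term is controlled by the part $r<t<2r$ of the second. The claim follows by changing $2t$ into $t$.

(ii) Let $d=\delta(x)$. If $d\ge r_0/2$, use $\T h(r)\le\|h\|/(2s)$. Otherwise, splitting the integral at $d$ and $r_0$,
\[
\T h(r)\le\frac{d^{2s}h(d)}{2s}+I+C\|h\|d^\gamma\le CI+C\|h\|d^\gamma,
\qquad I=d^\gamma\int_d^{r_0}t^{2s-\gamma-1}h(t)\,dt .
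\]
For $d\le t\le r_0$, let $x_t$ be the point at distance $4t$ from the boundary on the inner normal through $x$. For $y\in B_t(x_t)$ we have $\delta(y)\ge3t$ and $2t\le|x-y|\le5t$. Hence (K4) gives
\[
\int_{B_t(x_t)}\G(x,y)h(\delta(y))\,dy\ge c\,d^\gamma t^{2s-\gamma}h(t).
\]
Integrate against $dt/t$. A point $y$ contributes only when $|x-y|/5\le t\le|x-y|/2$, so $I\le C\,\G[h(\delta)](x)$.

(iii) Splitting at $|x-y|=\varepsilon$ gives $1\le CL\varepsilon^{2s}+C_\varepsilon\int\psi\delta^\gamma$. Taking $\varepsilon$ small, $\int\psi\delta^\gamma\ge c(L)$. Now use the lower bound in (K2).
\end{proof}

\subsection{The spectral fractional Laplacian and the half-line}
Fix $b\ge(N-1)/(2r_0)$ so large that $b^2/4$ is at least the first Dirichlet eigenvalue of $-\Delta$ in $B_{4r_0}$. Let $Q^\pm_\tau$ be the Dirichlet semigroups of $\partial_r^2\pm b\,\partial_r$ on $(0,\infty)$. With $p_\tau(z)=(4\pi\tau)^{-1/2}e^{-z^2/4\tau}$, their kernels are
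\begin{equation}\label{qpm}
q^\pm_\tau(r,y)=e^{\pm b(y-r)/2-b^2\tau/4}\,q_\tau(r,y),\qquad q_\tau(r,y)=p_\tau(r-y)-p_\tau(r+y).
\end{equation}
They map $\M$ into $\M$, as one sees by comparing a solution with its translates. The maximum principle also gives
\begin{equation}\label{decay}
Q^-_\tau1(r)\le e^{br/2-b^2\tau/4}.
\end{equation}

\begin{lem}\label{lem.heat}
There is $M_0=M_0(\Omega)>0$ such that, for all $h\in\M$ and $\tau>0$,
\begin{align}
P_\tau[h(\delta)](x)&\le Q^+_\tau h(\delta(x))&&\text{for }x\in\Omega,\label{heat+}\\
P_\tau\big[h(\delta)+M_0\|h\|\one_{\{\delta\ge r_0\}}\big](x)&\ge Q^-_\tau h(\delta(x))&&\text{for }\delta(x)\le2r_0.\label{heat-}
\end{align}
\end{lem}

\begin{proof}
Let $B_{4r_0}(z)$ be the exterior ball at a boundary point nearest to $x$, and let $d(y)=|y-z|-4r_0$. In $\Omega$ we have $\delta\le d$, $|\nabla d|=1$ and $\Delta d\le b$, and $d(x)=\delta(x)$. Since $Q_\tau^+h$ is nondecreasing, $Q^+_\tau h(d)$ is a nonnegative supersolution of the heat equation in $\Omega$. Its initial value is $h(d)\ge h(\delta)$, and \eqref{heat+} follows.

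Next let $B=B_{4r_0}(z)$ be the interior ball, and let $d(y)=4r_0-|y-z|$. Then $d\le\delta$ in $B$ and $d(x)=\delta(x)$. In the annulus $\{0<d<2r_0\}$ we have $\Delta d\ge-b$, so $Q^-_\tau h(d)$ is a subsolution there. It vanishes on $\{d=0\}$, and by \eqref{decay} it is at most $\|h\|e^{br_0-b^2\tau/4}$ on $\{d=2r_0\}$. On this last sphere
\[
P_\tau\one_{\{\delta\ge r_0\}}\ge P^B_\tau\one_{\{d\ge r_0\}}\ge c\,e^{-b^2\tau/4}\qquad\text{for all }\tau>0,
\]
where $P^B_\tau$ is the heat semigroup of $B$. The maximum principle in the annulus gives \eqref{heat-} with $M_0=e^{br_0}/c$.
\end{proof}

For $0<s\le1/2$, the Green function of the SFL on the half-line is
\begin{equation}\label{k}
k(r,y)=\int_0^\infty q_\tau(r,y)e_0(\tau)\,d\tau=\frac{a_s}2\int_{|r-y|}^{r+y}z^{2s-2}dz,
\qquad a_s=\frac2\pi\,\Gamma(2-2s)\sin\pi s .
\end{equation}
It is homogeneous of degree $2s-1$. We set $\K h(r)=\int_0^1k(r,y)h(y)\,dy$.

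\begin{lem}[Green function estimates II]\label{lem.sharp}
Let $\A$ be the SFL with $s\le1/2$, and let $h\in\M$.
\begin{itemize}
\item[(i)] For each $\varepsilon\in(0,1)$ there are $\eta,C_\varepsilon>0$ such that
\begin{align*}
\G[h(\delta)](x)&\le(1+\varepsilon)\K h(r)+C_\varepsilon\|h\|r&&\text{if }\delta(x)\le r\le\eta,\\
\G[h(\delta)](x)&\ge(1-\varepsilon)\K h(r)-C_\varepsilon\|h\|\delta(x)&&\text{if }r\le\delta(x)\le\eta .
\end{align*}
\item[(ii)] For $r\le1/8$ and $1\le\beta\le2$ we have $\K h(r)\asymp\T h(r)$ and $\K h(\beta r)\le\omega(\beta)\K h(r)$, where $\omega(\beta)\to1$ as $\beta\to1$.
\item[(iii)] For fixed $\Lambda\ge1$, $\K[h(\Lambda\,\cdot)](r)=\Lambda^{-2s}\K h(\Lambda r)+O(r)$ as $r\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $P_\tau1\le Ce^{-c\tau}\delta$ for $\tau\ge1$, and $\G[\one_{\{\delta\ge r_0\}}]\le C\delta$ by Lemma \ref{lem.green}(i). We use \eqref{subord}, Lemma \ref{lem.heat} and the monotonicity of $Q_\tau^\pm h$. Up to an error $C\|h\|\delta(x)$, they bound $\G[h(\delta)](x)$ by
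\[
\int_0^1\!\!\int_0^\infty q^\pm_\tau(r,y)h(y)e_0(\tau)\,dy\,d\tau ,
\]
from above with the sign $+$ in the first case, and from below with the sign $-$ in the second. Now $q_\tau(r,y)\le ry\tau^{-1}p_\tau(r-y)$. So the region $\{\tau\vee y>2\eta\}$ contributes at most $C_\eta\|h\|r$ to these integrals, and likewise to $\K h(r)$. In the remaining region $|q^\pm_\tau/q_\tau-1|\le\varepsilon$ if $\eta$ is small.

(ii) By \eqref{k}, $k(r,y)\asymp ry^{2s-2}$ for $y\ge2r$, and $k(r,y)\ge c\,ry^{2s-2}$ for $y\ge r$. The interval $(0,4r)$ contributes at most $Cr^{2s}h(4r)\le C\,\T h(r)$ to $\K h(r)$. Hence $\K h\asymp\T h$. Splitting again at $y=4r$,
\[
\K h(\beta r)-\K h(r)\le r^{2s}h(4r)\,\|k(\beta,\cdot)-k(1,\cdot)\|_{L^1(0,4)}+C(\beta-1)\T h(r),
\]
which gives the second claim.

(iii) By homogeneity the left side equals $\Lambda^{-2s}\int_0^\Lambda k(\Lambda r,y)h(y)\,dy$.
\end{proof}

\section{The semilinear problem}

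\subsection{A priori estimates. Statement of results}

\begin{thm}[Global Harnack Principle]\label{thm.mono}
Assume (K4). Let $f$ be nondecreasing with $f(1)\le L$, and let $u$ be a solution with $\sup u=1$. Then
\begin{equation}\label{GHP}
\underline\kappa\,U(\delta(x)^\gamma)\le u(x)\le\overline\kappa\,U(\delta(x)^\gamma)\qquad\text{for all }x\in\Omega .
\end{equation}
The constants $\underline\kappa,\overline\kappa>0$ depend only on $N,s,\gamma,\Omega$, the constants in (K4), and $L$. If $f(t)/t$ is nonincreasing, they can be taken independent of $L$. The upper bound needs only (K2). In particular, $u\asymp\delta^\gamma$ if and only if
\begin{equation}\label{dini}
\int_0^1f(t)\,t^{2s/\gamma-2}\,dt<\infty .
\end{equation}
\end{thm}

\begin{thm}[Arbitrary nonlinearities]\label{thm.any}
Let $\A$ be the SFL, $0<s<1$. Let $f\ge0$ be continuous, with $f\le L$ on $[0,1]$. Then every solution with $\sup u=1$ satisfies \eqref{GHP} with $\gamma=1$, and the constants depend only on $N,s,\Omega,L$.
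\end{thm}

\begin{thm}[Exact asymptotics]\label{thm.exact}
Let $\A$ be the SFL, let $f$ be nondecreasing and violate \eqref{dini}, and let $u$ be a solution.
\begin{itemize}
\item[(i)] There is a positive $V\in\M$ with $V\sim\K[f(V)]$ as $r\to0$. For every such $V$,
\[
u(x)\sim V(\delta(x))\qquad\text{as }\delta(x)\to0 .
\]
\item[(ii)] Let $f$ be regularly varying at $0$ with index $p$, so that $0\le p\le1-2s$, and put $\mu=2s/(1-p)$. Then $u\sim\kappa\,U(\delta)$, where
\[
\kappa^{1-p}=\begin{cases}(1-2s-p)\,J&\text{if }\mu<1,\\ 2s\,a_s&\text{if }\mu=1,\end{cases}
\qquad J=\frac{\Gamma(1+p\mu)\cos(\pi p\mu/2)}{\Gamma(1+\mu)\cos(\pi\mu/2)} .
\]
\end{itemize}
\end{thm}

\begin{thm}[Monotonicity is needed in general]\label{thm.counter}
Let $\Omega$ be a ball, $0<s<1/2$ and $0<p<1-2s$, and let $\A_0$ be the SFL. There are a locally bounded function $D\ge0$ on $\Omega$ and a continuous $f$, with $ct\le f(t)\le Ct^p$ on $[0,1]$, such that:
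\begin{itemize}
\item[(i)] $\A=\A_0+D$ satisfies (A1), (A2) and (K4) with $\gamma=1$;
\item[(ii)] $\A u=f(u)$ has a solution $u\asymp\delta$;
\item[(iii)] $\A_0u=f(u)$ has a solution $u\asymp U(\delta)\asymp\delta^{2s/(1-p)}$.
\end{itemize}
Thus, in this class, no profile depending only on $f$, $s$ and $\gamma$ exists for non-monotone $f$.
\end{thm}

\noindent\textbf{Remarks.} (i) If $f(t)\asymp t^p$, then $A(t)$ is comparable near zero to $1$, $|\log t|$ or $t^{p+\theta-1}$, according as $p+\theta$ is larger than, equal to or smaller than $1$. This gives \eqref{old}.

(ii) Let $\theta<1$ and $f(t)\asymp t^{1-\theta}|\log t|^a$ near zero. Near the boundary, $u/\delta^\gamma$ is then comparable to $|\log\delta|^{(1+a)/\theta}$ if $a>-1$, to $(\log|\log\delta|)^{1/\theta}$ if $a=-1$, and to $1$ if $a<-1$.

(iii) Theorem \ref{thm.mono} also applies if $f$ is only comparable to a nondecreasing function $f_1$. Indeed, the factor $f(u(y))/f_1(u(y))$ can be put into the kernel.

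\smallskip
\noindent\textbf{The RFL and CFL cases.} If $\gamma<2s$, then $A$ is bounded, and Lemma \ref{lem.green}(i),(iii) gives \eqref{GHP} for every locally bounded $f\ge0$. Together with Theorem \ref{thm.any}, this shows that \eqref{GHP} holds for all three fractional Laplacians and every continuous $f\ge0$.

\smallskip
\noindent\textbf{The SFL case.} If $f$ is nondecreasing and $f(t)\sim t^p$, Theorem \ref{thm.exact} sharpens \eqref{old} to
\[
u\sim\big(J\,\delta^{2s}\big)^{\frac1{1-p}}\quad\text{if }p<1-2s,\qquad
u\sim\delta\,\big(2s\,a_s|\log\delta|\big)^{\frac1{2s}}\quad\text{if }p=1-2s .
\]

\subsection{Proof of the sharp boundary estimates}

\begin{lem}\label{lem.volterra}
Let $f$ be nondecreasing with $f(1)\le L$, and let $v:(0,1]\to[0,1]$ be measurable.
\begin{itemize}
\item[(i)] If $v\le C_0\big(r^\gamma+\T[f(v)]\big)$ on $(0,1]$, then $v(r)\le CU(r^\gamma)$.
\item[(ii)] If $v\ge C_0^{-1}\big(r^\gamma+\T[f(v)]\big)$ on $(0,1]$, then $v(r)\ge C^{-1}U(r^\gamma)$.
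\end{itemize}
Here $C$ depends only on $C_0,L,s,\gamma$.
\end{lem}

\begin{proof}
Taking $r^\gamma$ as the variable and adjusting $C_0$, we may assume that $\T h(r)=r\int_r^1t^{\theta-2}h(t)\,dt$, with $r$ in place of $r^\gamma$.

\step1{The equation of the profile} Let $q(t)=f(t)t^{\theta-1}/(\theta A(t))$. For $t\le1/2$, monotonicity gives $A(t)\ge f(t)\int_t^{2t}z^{\theta-2}dz$. Hence $q\le C(L,\theta)$ on $(0,1]$. Differentiating \eqref{profile}, we find a.e. in $(0,1)$
\begin{equation}\label{ode}
q(U)=\frac{r^\theta f(U)}{\theta U},\qquad \frac{rU'}U=\frac1{1+q(U)},\qquad
-\Big(\frac Ur\Big)'=\frac{r^{\theta-2}f(U)}{\theta(1+q(U))}.
\end{equation}
Integrate the last identity and put $U_\Lambda(r)=U(\Lambda r)$. For $\Lambda>0$ and $r\le1/\Lambda$ we get
\begin{equation}\label{dilate}
\Lambda r+c\,I_\Lambda(r)\le U_\Lambda(r)\le\Lambda r+\theta^{-1}I_\Lambda(r),\qquad
I_\Lambda(r)=\Lambda^\theta r\int_r^{1/\Lambda}t^{\theta-2}f(U_\Lambda)\,dt .
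\end{equation}

\step2{Upper bound} Since $\theta>0$, we can take $\Lambda>1$ so large that
\[
C_0\Big(1+L\int_{1/\Lambda}^1t^{\theta-2}dt\Big)<\Lambda,\qquad C_0\le c\Lambda^\theta .
\]
The function $\bar v=C_0(r+\T[f(v)])$ is continuous and $v\le\bar v$. If $r\le1/\Lambda$ and $v\le U_\Lambda$ on $(r,1/\Lambda)$, then \eqref{dilate} gives $\bar v(r)<U_\Lambda(r)$. So there is no largest point of $(0,1/\Lambda]$ at which $\bar v\ge U_\Lambda$, and therefore $\bar v<U_\Lambda$ on that interval. For $r\ge1/\Lambda$ we have $v\le1=U_\Lambda$. Now use \eqref{doubling}.

\step3{Lower bound} Take $\Lambda<1$ so small that
\[
\Lambda+\theta^{-1}L\Lambda^\theta\int_1^{1/\Lambda}t^{\theta-2}dt<C_0^{-1},\qquad \theta^{-1}\Lambda^\theta\le C_0^{-1}.
\]
If $v\ge U_\Lambda$ on $(r,1)$, then \eqref{dilate} gives $U_\Lambda(r)<C_0^{-1}(r+\T[f(v)](r))$. The same continuity argument yields $v\ge U_\Lambda\ge\Lambda U$.
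\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mono}]
With the convention $\inf\emptyset=\infty$, introduce the envelopes
\begin{equation}\label{env}
\overline m(r)=\sup_{\delta\le r}u,\qquad \underline m(r)=(\sup u)\wedge\inf_{\delta\ge r}u .
\end{equation}
They belong to $\M$, and $f(\underline m(\delta))\le f(u)\le f(\overline m(\delta))$. Lemma \ref{lem.green}(i) gives $\overline m\le C(r^\gamma+\T[f(\overline m)])$ on $(0,1]$. Parts (ii) and (iii) of that lemma give $r^\gamma+\T[f(\underline m)](r)\le Cu(x)$ whenever $\delta(x)\ge r$. The left side is also bounded by a constant, so it is at most $C\underline m(r)$. Lemma \ref{lem.volterra} now proves \eqref{GHP}. The criterion \eqref{dini} follows from $U(\rho)/\rho=A(U(\rho))^{1/\theta}$.

If $f(t)/t$ is nonincreasing, then $f(u)\ge f(1)u$, so $u\ge c_0f(1)\delta^\gamma\int u\delta^\gamma$. Integrating against $\delta^\gamma$ gives $f(1)\le(c_0\int\delta^{2\gamma})^{-1}$, and this number can be used as $L$.
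\end{proof}

\subsection{Proof of the exact asymptotics}
Here $\gamma=1$ and \eqref{dini} fails. Thus $s\le1/2$, $f>0$ on $(0,\infty)$, and $r=o(U(r))$. All limits are taken as $r\to0$.

\begin{lem}\label{lem.slide}
Let $v_1,v_2\in\M$ be comparable to $U$ near zero. If $v_1\preceq\K[f(v_1)]$ and $\K[f(v_2)]\preceq v_2$, then $\K[f(v_1)]\preceq\K[f(v_2)]$.
\end{lem}

\begin{proof}
Put $Z=\K[f(v_2)]$. Since $v_2\ge cr$ near zero and \eqref{dini} fails, Lemma \ref{lem.sharp}(ii) gives $r=o(Z)$. Call $\Lambda\ge1$ admissible if $v_1(r)\le v_2(\Lambda r)$ for all small $r$. By \eqref{ode}, $U(\Lambda r)\ge\Lambda^cU(r)$ when $\Lambda r\le1$, so large values are admissible. Let $\Lambda_*$ be the infimum of the admissible values. Every $\Lambda>\Lambda_*$ is admissible, and for it the monotonicity of $f$ and Lemma \ref{lem.sharp}(iii) give
\begin{equation}\label{gain}
v_1(r)\preceq\K[f(v_1)](r)\preceq\Lambda^{-2s}Z(\Lambda r).
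\end{equation}
Suppose $\Lambda_*>1$. Choose $1<\Lambda'<\Lambda_*<\Lambda$ so close together that $\Lambda^{-2s}\omega(\Lambda/\Lambda')<1$. Then \eqref{gain}, Lemma \ref{lem.sharp}(ii) and $Z\preceq v_2$ show that $\Lambda'$ is admissible, a contradiction. So $\Lambda_*=1$, and \eqref{gain} gives $\K[f(v_1)]\preceq\Lambda^{-2s}\omega(\Lambda)Z$ for all $\Lambda\in(1,2]$. Let $\Lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exact}]
\step1{The envelopes have the same asymptotics} By Theorem \ref{thm.mono}, the functions \eqref{env} are comparable to $U$ near zero, and $\delta=o(u)$ at the boundary. Lemma \ref{lem.sharp}(i) gives $\overline m\preceq\K[f(\overline m)]$. It also gives
\[
(1-\varepsilon)\K[f(\underline m)](r)\le(1+\varepsilon)u(x)\qquad\text{if }r\le\delta(x)\le\eta',
\]
for some $\eta'=\eta'(\varepsilon)>0$. For small $r$ the same inequality holds where $\delta(x)\ge\eta'$, because its left side tends to zero. Thus $\K[f(\underline m)]\preceq\underline m$. By Lemma \ref{lem.slide},
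\[
\overline m\preceq\K[f(\overline m)]\preceq\K[f(\underline m)]\preceq\underline m\le\overline m .
\]
Hence $u\sim\overline m(\delta)$, and $V=\overline m$ satisfies $V\sim\K[f(V)]$.

\step2{Uniqueness of $V$} Let $V\in\M$ be any positive function with $V\sim\K[f(V)]$. Then $V(0+)=0$, and by Lemma \ref{lem.sharp}(ii) the function $V\wedge1$ satisfies both hypotheses of Lemma \ref{lem.volterra}. So $V\asymp U$ near zero. Applying Lemma \ref{lem.slide} to $V$ and $\overline m$ in both orders gives $V\sim\overline m$. This proves (i).

\step3{Regular variation} We check that $\kappa U\sim\K[f(\kappa U)]$. Karamata's theorem \cite[\S1.5]{BGT} gives $q(t)\to(1-2s-p)/(2s)$ as $t\to0$. By \eqref{ode}, $U$ is regularly varying with index $\mu$, and
\begin{equation}\label{kar}
r^{2s}f(U)/U\to1-2s-p .
\end{equation}
If $\mu<1$, then $f(U)$ has index $p\mu=\mu-2s$. Potter's bounds and dominated convergence give
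\[
\K[f(\kappa U)](r)\sim\kappa^pr^{2s}f(U(r))\int_0^\infty k(1,y)\,y^{\mu-2s}dy .
\]
The integral equals $J$. Indeed, $k$ represents the multiplier $|\xi|^{-2s}$ on odd functions, and the sine transform of $y^a$ is $\Gamma(1+a)\cos(\pi a/2)\,\xi^{-1-a}$. By \eqref{kar}, the right side is asymptotic to $\kappa^p(1-2s-p)JU=\kappa U$.

If $\mu=1$, then $q\to0$, and integrating \eqref{ode} gives $\T[f(U)]\sim2sU$. By \eqref{kar} and \eqref{doubling}, for each fixed $R$ the interval $y<Rr$ contributes $o(U)$ to $\K[f(\kappa U)]$ and to $\T[f(U)]$. Moreover $k(r,y)\sim a_sry^{2s-2}$ as $y/r\to\infty$. Hence $\K[f(\kappa U)]\sim2s\,a_s\kappa^pU=\kappa U$.
\end{proof}

\section{Nonlinearities without monotonicity}

Theorem \ref{thm.any} has already been proved for $s>1/2$, where $\gamma<2s$. In this section $s\le1/2$ and $\theta=2s$.

For $\lambda>0$, the function $(z^s+\lambda)^{-1}$ is the Laplace transform of a function $e_\lambda\ge0$, see \cite{SSV}. Taking Laplace transforms shows that $\lambda e_\lambda$ is a probability density which concentrates at $0$ as $\lambda\to\infty$, and that
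\begin{equation}\label{conv}
e_0=e_\lambda+\lambda\,e_0*e_\lambda=\sum_{j\ge1}\lambda^{j-1}e_\lambda^{*j}.
\end{equation}
Put
\[
R_\lambda=\int_0^\infty P_\tau e_\lambda\,d\tau,\qquad R^\pm_\lambda=\int_0^\infty Q^\pm_\tau e_\lambda\,d\tau,\qquad G^\pm=\int_0^\infty Q_\tau^\pm e_0\,d\tau .
\]
By \eqref{conv}, every solution satisfies
\begin{equation}\label{res}
u=R_\lambda[f(u)+\lambda u].
\end{equation}
Lemma \ref{lem.heat} holds with $R_\lambda,R_\lambda^\pm$ in place of $P_\tau,Q^\pm_\tau$. The constants below never depend on $\lambda$.

\subsection{Estimates on the half-line}
By \eqref{qpm}, the kernel of $G^\pm$ is $e^{\pm b(y-r)/2}k_b(r,y)$. Here $k_b(r,y)=g(r-y)-g(r+y)$, and $g\in L^1(\mathbb R)$ is the Bessel kernel with symbol $(\xi^2+b^2/4)^{-s}$:
\begin{equation}\label{bessel}
g(z)=\frac{\sin\pi s}\pi\int_{b/2}^\infty e^{-\xi|z|}\,(\xi^2-b^2/4)^{-s}\,d\xi .
\end{equation}
Thus $-g'(z)\asymp z^{2s-2}$ on $(0,2]$, and $k_b\asymp k$ on $(0,1]^2$.

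\begin{lem}\label{lem.poho}
Let $v\in\M$ with $v\le2$, and let $\psi\ge0$ be measurable on $(0,\infty)$ and of bounded variation on $[0,1]$. Assume that $v=G^-\psi$, or that $v=G^+\psi+a(1-e^{-br})$ with $a\ge0$. Put
\[
w(r)=\int_0^1(r+y)^{2s-2}\psi(y)\,dy,\qquad E(r)=\int_r^1y^{2s-2}\psi(y)\,dy .
\]
Then $v$ is absolutely continuous on $[0,1/2]$, with $v(0)=0$. For $r\le1/4$ and $\rho\le1/32$,
\begin{gather}
c\,rE(r/4)\le v(r)\le Cr(1+w(r)),\label{P1}\\
\int_0^rw\psi\,dx\le C\int_0^r(v'+v)\,\psi\,dx,\label{P2}\\
\int_\rho^{2\rho}v'\psi\,dx\le C\Big(1+\frac{v(\rho)}\rho\Big)\int_{\rho/4}^{8\rho}\psi\,dx.\label{P3}
\end{gather}
The constants depend only on $s$ and $b$.
\end{lem}

\begin{proof}
\step1{Decomposition} With the sign of $G^\pm$, let $W=e^{\pm br/2}v$ and $\nu=e^{\pm by/2}\psi$. Write $W=W_1+W_2$, where $W_1=\int_0^1k_b(\cdot,y)\nu(y)\,dy$. By \eqref{bessel}, on $[0,1)$ the function $W_2$ is a positive superposition of the functions $\sinh(\xi r)$. It is therefore convex and nondecreasing, and it vanishes at $0$. Since $W_2\le W\le C$ there,
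\begin{equation}\label{far}
0\le W_2'\le C\qquad\text{on }[0,1/2].
\end{equation}
The function $W_1$ is the convolution of $g$ with the odd extension of $\nu\one_{(0,1)}$, which has bounded variation. So $W_1$ is absolutely continuous and $W_1(0)=0$. Define $g_n$ by restricting \eqref{bessel} to $\xi\le n$, and let $W_{1,n}$ be the corresponding potential. Then $g_n\to g$ in $L^1$, so $W_{1,n}'\to W_1'$ in $L^1$. Each $g_n$ is Lipschitz. On $(0,\infty)$, the function $-g_n'$ is nonnegative and nonincreasing, and it increases to $-g'$ as $n\to\infty$. We have
\begin{equation}\label{der}
W_{1,n}'(x)=\int_0^1\big[g_n'(x-y)-g_n'(x+y)\big]\nu(y)\,dy .
\end{equation}

\step2{Proof of \eqref{P1}} Formula \eqref{k} gives
\[
k(r,y)\ge c\,ry(r+y)^{2s-3},\qquad \frac1r\int_r^{2r}k(x,y)\,dx\le Cry(r+y)^{2s-3}.
\]
Let $\ell(r)=r\int_0^1y(r+y)^{2s-3}\psi\,dy$. Using $v(r)\le\frac1r\int_r^{2r}v$ and \eqref{far}, we get $c\,\ell\le v\le C(r+\ell)$ on $(0,1/4]$. This implies \eqref{P1}. Since $\ell(8\rho)\le8\ell(\rho)$, it also implies
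\begin{equation}\label{vdoub}
v(8\rho)\le C(\rho+v(\rho)).
\end{equation}

\step3{Proof of \eqref{P2}} Multiply \eqref{der} by $\nu(x)$ and integrate over $(0,r)$. The term $g_n'(x-y)$ is antisymmetric, so its integral over $(0,r)^2$ vanishes, and it is nonnegative for $y>r>x$. Letting $n\to\infty$ and using \eqref{far},
\[
\int_0^r\nu W'\ge\int_0^r\nu W_1'\ge\int_0^r\!\!\int_0^1|g'(x+y)|\,\nu(x)\nu(y)\,dy\,dx\ge c\int_0^rw\psi .
\]
Since $W'\le C(v'+v)$, this is \eqref{P2}.

\step4{Proof of \eqref{P3}} Let $I=[\rho/4,8\rho]$. Take a cutoff $0\le\zeta\le1$ equal to $1$ on $[\rho,2\rho]$ and supported in $[\rho/2,4\rho]$, with $|\zeta'|\le2/\rho$. Symmetrizing \eqref{der}, we have $\int\zeta\nu W_{1,n}'=\frac12\iint_{(0,1)^2}B(x,y)\nu(x)\nu(y)$, where
\[
B(x,y)=(\zeta(x)-\zeta(y))\,g_n'(x-y)-(\zeta(x)+\zeta(y))\,g_n'(x+y).
\]
We claim that
\[
B(x,y)\le C\rho^{-1}k_b(x,y)\big(\one_I(x)+\one_I(y)\big).
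\]
If $x,y\in I$, then $B\le C\rho^{-1}|x-y|^{2s-1}$, while $k(x,y)\ge c|x-y|^{2s-1}$ because $x+y\ge\frac{17}{16}|x-y|$. By symmetry, it remains to consider $x\in[\rho/2,4\rho]$ and $y\notin I$. If $y<\rho/4$, then $B\le0$. If $y>8\rho$, then $B\le Cy^{2s-2}\le C\rho^{-1}k(x,y)$. This proves the claim.

Letting $n\to\infty$, we obtain
\[
\int\zeta\nu W_1'\le\frac C\rho\int_IW_1\nu\le\frac C\rho\,v(8\rho)\int_I\psi .
\]
Finally, $0\le e^{\pm bx/2}v'\le W_1'+C$ on $I$ by \eqref{far}. Together with \eqref{vdoub}, this gives \eqref{P3}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.any}. Upper bounds}
Fix $x_0\in\Omega$ and put $T=u(x_0)/2$ and $r=\delta(x_0)$. Let $\tilde f$ be a Lipschitz function with $0\le\tilde f\le L+1$, such that $\tilde f\ge f$ on $[0,1]$ and $\tilde f=0$ on $[2,\infty)$. Take $\lambda$ larger than its Lipschitz constant.

\step1{A one-dimensional solution above $u-T$} The function $H(t)=\tilde f(T+t)+\lambda t$ is nondecreasing, and
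\[
f(u)+\lambda u\le\tilde f(u\vee T)+\lambda(u\vee T)=H((u-T)_+)+\lambda T .
\]
Let $v_0(y)=\sup_{\delta\le y}(u-T)_+$. By \eqref{res} and \eqref{heat+}, we have $u-T\le R^+_\lambda[H(v_0)](\delta)$. The function $R^+_\lambda[H(v_0)]$ belongs to $\M$, so $v_0\le R_\lambda^+[H(v_0)]$. The iterates $v_{n+1}=R^+_\lambda[H(v_n)]$ increase and stay in $\M$. They are bounded by $2$, because $H(2)=2\lambda$. Their limit $v\in\M$ satisfies
\[
v=R^+_\lambda[\psi+\lambda v],\qquad \psi=\tilde f(T+v),\qquad v(r)\ge T .
\]
Iterating this equation gives
\[
v=\sum_{j=1}^n\lambda^{j-1}(R_\lambda^+)^j\psi+(\lambda R^+_\lambda)^nv .
\]
The sum tends to $G^+\psi$ by \eqref{conv}. The probability densities $(\lambda e_\lambda)^{*n}$ escape to infinity, and by \eqref{qpm} we have $Q^+_\tau v(y)\to v(\infty)(1-e^{-by})$ as $\tau\to\infty$. Hence $v=G^+\psi+v(\infty)(1-e^{-by})$. Since $\psi$ has bounded variation, Lemma \ref{lem.poho} applies.

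\step2{A bound in terms of the primitive} Let $F(t)=\int_T^{T+t}\tilde f$. We claim that
\begin{equation}\label{claim}
\Big(\frac{v(r)}r\Big)^{2s}\le C\Big(1+\int_{v(r)}^\infty t^{2s-3}F(t)\,dt\Big).
\end{equation}
Put $\Pi(x)=\int_0^xw\psi$. By \eqref{P1} and \eqref{P2}, for $x\le1/4$,
\[
v(x)\le C_1x(1+w(x)),\qquad \Pi(x)\le C_2F(v(x))+C_2\int_0^xv\psi<\infty .
\]
Let $r_*=\frac14\wedge\frac1{4C_1C_2}$. If $r\ge r_*$ or $w(r)\le1$, then $v(r)\le Cr$ and \eqref{claim} holds. Otherwise let $r_1=\sup\{x\le r_*:w(x)\ge1\}\ge r$. Then $w(r_1)\le C$, since either $w(r_1)=1$, or $r_1=r_*$ and $\psi\le L+1$. As $w$ is nonincreasing, $w\ge1$ on $(0,r_1]$. On that interval the last integral can be absorbed, and
\begin{equation}\label{abs}
v(x)\le2C_1xw(x),\qquad \Pi(x)\le2C_2F(v(x)).
\end{equation}
Splitting the integral that defines $w(r)$ at $r_1$,
\[
w(r)\le Cw(r_1)+\int_0^{r_1}(r\vee y)^{2s-2}\psi(y)\,dy .
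\]
Multiply by $w(r)^{2s-1}\le1$. For $z=r\vee y$ we have $w(r)^{2s-1}\le w(z)^{2s-1}\le w(z)^{2s-2}w(y)$. Using both parts of \eqref{abs} and Fubini's theorem,
\begin{align*}
w(r)^{2s}&\le C+C\int_0^{r_1}v(r\vee y)^{2s-2}\,d\Pi(y)\\
&=C+C\int_{v(r)}^\infty t^{2s-3}\int_{\{y\le r_1:\,v(y)\le t\}}d\Pi(y)\,dt
\le C+C\int_{v(r)}^\infty t^{2s-3}F(t)\,dt .
\end{align*}
Since $v(r)\le2C_1rw(r)$, this proves \eqref{claim}.

\step3{Conclusion} We have $v(r)\ge T$, and $F(t)\le\int_T^{2t}\tilde f$ for $t\ge T$. So \eqref{claim} and Fubini's theorem give
\[
(T/r)^{2s}\le C\Big(1+\int_T^\infty\tilde f(z)z^{2s-2}dz\Big).
\]
The constant does not depend on $\tilde f$, and we may let $\tilde f\to f\one_{[0,1]}$ in $L^1$. This gives $(T/r)^{2s}\le CA(T)$, that is, $\Psi(T)\le Cr$. By \eqref{doubling}, $u(x_0)=2T\le CU(\delta(x_0))$.\qed

\subsection{Proof of Theorem \ref{thm.any}. Lower bounds}
Lemma \ref{lem.green}(iii) gives $u\ge c_*\delta$. Put
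\[
t_1=\frac{c_*r_0}{1+M_0},\qquad \phi_0(y)=t_1\wedge c_*y,\qquad t_2=\tfrac12\phi_0(1/32).
\]
We only need to consider points $x_0$ with $r=\delta(x_0)\le1/32$ and $u(x_0)<t_2$, since elsewhere $u\ge c\ge cU(\delta)$. Let $\tilde f\ge0$ be Lipschitz, with $\tilde f\le f$ and $\tilde f=0$ on $[t_1,\infty)$. Take $\lambda$ larger than its Lipschitz constant, and now let $H(t)=\tilde f(t)+\lambda t$.

\step1{A one-dimensional supersolution below $u$} Define
\[
\phi(y)=t_1\wedge\inf_{\delta\ge y}u,\qquad h=H(\phi),\qquad v=R^-_\lambda h .
\]
Then $\phi\ge\phi_0$, $\|h\|=\lambda t_1$, $v\in\M$ and $v\le t_1$. Since $u\ge(1+M_0)t_1$ on $\{\delta\ge r_0\}$,
\[
f(u)+\lambda u\ge H(u)\ge h(\delta)+M_0\|h\|\one_{\{\delta\ge r_0\}} .
\]
By \eqref{res} and \eqref{heat-}, $u\ge v(\delta)$ where $\delta\le2r_0$. Elsewhere $u\ge t_1\ge v(\delta)$. It follows that $v\le\phi$, and therefore
\[
\psi:=h-\lambda v\ge H(v)-\lambda v=\tilde f(v)\ge0 .
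\]
The function $\psi$ has bounded variation. By \eqref{decay}, $G^-$ is finite on bounded functions, so \eqref{conv} gives $v=G^-\psi$. Thus Lemma \ref{lem.poho} applies. Moreover $v\ge\lambda R^-_\lambda\phi_0$, which tends uniformly to $\phi_0$ as $\lambda\to\infty$. We fix $\lambda$ so large that $v\ge\phi_0/2$ on $[r,\infty)$.

\step2{Summation over dyadic scales} Let $\rho=2^jr\le1/32$ with $j\ge0$. Then $v(\rho)\ge c\rho$, and \eqref{P3} gives
\[
\int_{v(\rho)}^{v(2\rho)}\tilde f(t)t^{2s-2}dt\le v(\rho)^{2s-2}\int_\rho^{2\rho}v'\psi
\le C\Big(\frac{v(\rho)}\rho\Big)^{2s-1}\int_{\rho/4}^{8\rho}y^{2s-2}\psi\,dy .
\]
By \eqref{P1}, $v(\rho)/\rho\ge cE(y)$ for $y\ge\rho/4$. Since $2s-1\le0$ and $E'=-y^{2s-2}\psi$, the right side is at most $C\big(E(\rho/4)^{2s}-E(8\rho)^{2s}\big)$. We sum over $j$. For the last value of $\rho$ we have $v(2\rho)\ge t_2$, so
\[
\int_{v(r)}^{t_2}\tilde f(t)t^{2s-2}dt\le CE(r/4)^{2s}\le C\big(v(r)/r\big)^{2s}.
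\]
As $v(r)\le u(x_0)$, the inequality between the extreme terms holds with $u(x_0)$ in place of $v(r)$. Let $\tilde f\to f$ uniformly on $[0,t_2]$. Using $f\le L$ and $u(x_0)\ge c_*r$, we obtain $A(u(x_0))\le C(u(x_0)/r)^{2s}$. This says that $\Psi(u(x_0))\ge cr$, and \eqref{doubling} gives $u(x_0)\ge cU(\delta(x_0))$.\qed

\subsection{Proof of Theorem \ref{thm.counter}}
We build a solution that spends almost all of the domain at levels where $f$ is small. Let $\G_0$ be the inverse of $\A_0$, and let $\Phi_1\asymp\delta$ be the first eigenfunction, with $\A_0\Phi_1=\lambda_1\Phi_1$ and $\max\Phi_1=1$. Fix $\alpha\in(2s,1)$. If $\Sigma\subset\Omega$ is compact, $\chi$ is Lipschitz and supported in $\Sigma$, and $S\subset\Sigma$ is measurable, then
\begin{equation}\label{cpt}
|\chi|+|\A_0\chi|\le C_\Sigma\|\chi\|_{C^\alpha}\Phi_1,\qquad \G_0[\one_S]\le C_\Sigma|S|^{2s/N}\Phi_1 .
\end{equation}
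The second bound follows from (K4). For the first, write $\A_0\chi=c_s\int_0^\infty(\chi-P_\tau\chi)\tau^{-1-s}d\tau$ and use the Gaussian bounds, which give $|\chi-P_\tau\chi|\le C_\Sigma\|\chi\|_{C^\alpha}(\tau^{\alpha/2}\wedge1)\Phi_1$.

\step1{A staircase} Let $\eta\in(0,1/2)$ be small. For $j\ge1$, divide $I_j=[2^{-j-1},2^{-j}]$ into $n_j$ equal cells. Define $\chi_j$ to be zero outside $I_j$ and, on each cell, as follows: $t+\chi_j(t)$ rises linearly from the left endpoint to the right endpoint over the first fraction $\varepsilon_j$ of the cell, and then stays constant. Let $S_j\subset\Omega$ be the set where $\Phi_1$ lies in one of the rising parts.

Since $\nabla\Phi_1\ne0$ on $\{\Phi_1\le1/2\}$, we have $|S_j|\le C_j\varepsilon_j$, whatever $n_j$ is. For fixed $\varepsilon_j$, $\|\chi_j\|_{C^\alpha}\to0$ as $n_j\to\infty$. By \eqref{cpt} we can choose first $\varepsilon_j$ and then $n_j$ so that
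\[
\G_0[\one_{S_j}]\le2^{-j}\eta\,\Phi_1,\qquad |\chi_j(\Phi_1)|+|\A_0[\chi_j(\Phi_1)]|\le2^{-j}\eta\,\Phi_1 .
\]
Put $u=\Phi_1+\sum_j\chi_j(\Phi_1)$ and $\psi=\lambda_1\Phi_1+\sum_j\A_0[\chi_j(\Phi_1)]$. Then $u=\G_0[\psi]$, $u\le1$ and $|u-\Phi_1|\le\eta\Phi_1$. Moreover $|\psi-\lambda_1u|\le\eta'u$, where $\eta'=2(1+\lambda_1)\eta$.

\step2{The nonlinearity and the potential} Let $\varphi:(0,1]\to[0,1]$ be continuous, equal to $0$ on $[1/2,1]$ and at all endpoints of cells, and equal to $1$ on the middle half of each cell. Define
\[
f(t)=(\lambda_1+\eta')t+t^p\varphi(t)\quad\text{for }0<t\le1,\qquad D=\frac{f(u)-\psi}u ,
\]
with $f(0)=0$ and $f=f(1)$ on $[1,\infty)$. Outside $S=\bigcup_jS_j$ we have $\varphi(u)=0$. Hence $0\le Du\le2\eta'u+\one_S$. In particular $D$ is locally bounded, and
\begin{equation}\label{kato}
\G_0[D\Phi_1]\le C\eta\,\Phi_1 .
\end{equation}

\step3{The operator} The form sum $\A=\A_0+D$ is associated with a Dirichlet form, so it satisfies (A1) and (A2). Its Green function satisfies $0\le\G\le\G_0$ and $\G_0=\G+\G D\G_0$. We use the standard 3G argument. By (K4),
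\[
\frac{\Phi_1(x)\Phi_1(y)}{\G_0(x,y)}\asymp|x-y|^{N-2s}\big(|x-y|+\delta(x)+\delta(y)\big)^2 .
\]
Since one of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$, it follows that
\[
\frac{\G_0(x,z)\G_0(z,y)}{\G_0(x,y)}\le C\Big(\frac{\Phi_1(z)}{\Phi_1(x)}\G_0(x,z)+\frac{\Phi_1(z)}{\Phi_1(y)}\G_0(z,y)\Big).
\]
By \eqref{kato}, $\int\G_0(x,z)D(z)\G_0(z,y)\,dz\le\frac12\G_0(x,y)$ if $\eta$ is small. Therefore $\frac12\G_0\le\G\le\G_0$, which proves (i). Also $u=\G_0[\psi]=\G[\psi+Du]=\G[f(u)]$ and $u\asymp\delta$, which proves (ii).

\step4{The unperturbed equation} Since $f(t)\ge\lambda_1(t\wedge1)$, the compact map $v\mapsto\G_0[f(v)]$ preserves the convex set $\{v\in C(\overline\Omega):\Phi_1\le v\le\|f\|_\infty\G_0[1]\}$. Schauder's theorem gives a solution, and by Theorem \ref{thm.any} it is comparable to $U(\delta)$. Finally, $\varphi=1$ on at least half of each $I_j$, so $A(t)\asymp t^{p+2s-1}$ and $U(\delta)\asymp\delta^{2s/(1-p)}$. This proves (iii).\qed

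\end{document}
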